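\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{fact}[lem]{Fact}
\newtheorem{constr}[lem]{Construction}
\numberwithin{equation}{lem}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\D_{\mathrm b}}
\newcommand{\Dfb}{\D^{\mathrm f}_{\mathrm b}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fdd}{\mathfrak{d}}
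\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\from}{\leftarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\gid}{Gid}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\ciid}{\operatorname{CI-id}}
\newcommand{\cifd}{\operatorname{CI-fd}}
\newcommand{\uid}{\operatorname{CI^{*}-id}}
\newcommand{\hid}{\operatorname{CI_{Hom}-id}}
\newcommand{\tid}{\operatorname{CI_{th}-id}}
\renewcommand{\leq}{\leqslant}
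\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Localization of Complete Intersection Injective Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bass numbers, complete intersection dimensions, cosupport, localization, quasi-deformations}
\subjclass[2020]{primary 13D05; secondary 13C11, 13D09, 13D10}

\begin{abstract}
Sather-Wagstaff and Totushek asked whether their complete intersection Hom injective dimension localizes. We prove that (a) it does for finitely generated modules over every local ring, where it equals the complete intersection injective dimension of Sahandi, Sharif, and Yassemi, (b) it does not in general, even over a one-dimensional complete Gorenstein ring, (c) the two dimensions are incomparable over an artinian Gorenstein ring, and (d) they have a common refinement that localizes, colocalizes, satisfies the two-of-three condition, detects complete intersections, and bounds Bass numbers by polynomials. The counterexamples come from a ring whose quasi-deformations are confined to a conic.
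\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Convention.} All rings are commutative and noetherian, and $(R,\m,k)$ is a local ring.

\medskip

The complete intersection dimension of Avramov, Gasharov, and Peeva~\cite{AGP} makes the methods used over complete intersections available for individual modules over any local ring. Its definition rests on \emph{quasi-deformations} $R\to R'\from Q$. Here both maps are local, the first is flat, and the second is onto with kernel generated by a regular sequence.

Three injective versions are in use. Each is the infimum of the numbers $\id_Q(M')-\pd_Q(R')$ over a class of quasi-deformations.
Sahandi, Sharif, and Yassemi~\cite{SSY} take $M'=R'\otimes_RM$ and obtain $\ciid_R(M)$.
Sather-Wagstaff~\cite{SW} requires in addition that $R'/\m R'$ and the formal fibres of $R'$ be Gorenstein, and obtains $\uid_R(M)$.
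Sather-Wagstaff and Totushek~\cite{SWT} take $M'=\rhom_R(R',M)$ and obtain $\hid_R(M)$.

The invariant $\hid$ shares many properties of injective dimension, and it does not increase under colocalization $\rhom_R(R_\p,-)$. Whether it localizes is~\cite[Question~3.10]{SWT}. Dey, Ferraro, and Gheibi~\cite{DFG} recently showed that the three invariants agree on finitely generated modules when $R$ has a dualizing complex, which gives localization in that case. For general $R$ they asked whether finiteness of $\hid$ for such modules descends from the completion~\cite[Question~5.4]{DFG}. Our first theorem settles both questions.

\begin{intthm}\label{thmA}
\begin{enumerate}[\rm (a)]
\item For every finitely generated $R$-module $M$ and every prime $\p$, one has
\[
\hid_{R_\p}(M_\p)\leq\hid_R(M)=\ciid_R(M)=\hid_{\wh R}(\wh M).
\]
\item Over every field there is a one-dimensional complete Gorenstein local algebra $R$, with a prime $\p$ and modules $M$ and $N$, such that
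\begin{align*}
\hid_R(M)&<\infty=\hid_{R_\p}(M_\p),\\
\ciid_R(N)&<\infty=\ciid_{R_\p}(\rhom_R(R_\p,N)).
\end{align*}
\end{enumerate}
\end{intthm}

See Theorems~\ref{finite} and~\ref{nonloc}. The gap between the tensor and Hom definitions is already present in dimension zero, as the next result (Theorem~\ref{incomp}) shows. We write $(-)^\vee$ for Matlis duality.

\begin{intthm}\label{thmB}
Over every field there is an artinian Gorenstein local algebra $A$ with a module $M$ such that
\[
\ciid_A(M)<\infty=\hid_A(M),\qquad \hid_A(M^\vee)<\infty=\ciid_A(M^\vee).
\]
\end{intthm}

The main step is to control \emph{all} quasi-deformations of $A$, whatever flat extension they involve. We arrange that each one points in at most one direction, and that this direction lies on a conic. The tensor product then tests the support of a module along the conic, while Hom tests its cosupport. The idea that extension and coextension of scalars detect these two different sets is due to Benson, Iyengar, Krause, and Pevtsova~\cite{BIKP}, in the setting of group algebras.

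So neither $\ciid$ nor $\hid$ is stable under both localization and colocalization. In Definition~\ref{defth} we introduce the \emph{thick complete intersection injective dimension} $\tid$, which is stable under both.

\begin{intthm}\label{thmC}
Let $M$ be an $R$-module and $\p$ a prime.
\begin{enumerate}[\rm (a)]
\item $\gid_R(M)\leq\tid_R(M)\leq\min\{\ciid_R(M),\hid_R(M)\}$.
\item Over $R_\p$, both $M_\p$ and $\rhom_R(R_\p,M)$ have $\tid$ at most $\tid_R(M)$.
\item Finiteness of $\tid_R$ passes to summands and satisfies the two-of-three condition.
\item If $\tid_R(M)<\infty$, then $M$ is in the Bass class of every semidualizing complex. Its Bass numbers, if they are finite, are bounded by a polynomial.
\item The completion $\wh R$ is a complete intersection if and only if $\tid_R(k)<\infty$, if and only if every module has finite $\tid_R$.
\end{enumerate}
\end{intthm}

This is proved in Section~\ref{secthick}. It extends Theorems~3.8, 5.1, and~5.3 of~\cite{SWT}, and the lower bound in Theorem~3.3 there, to a strictly larger class. It also says something about the older invariants. Over every local ring it gives $\gid_R(M)\leq\ciid_R(M)$, the injective counterpart of~\cite[Theorem~A]{SSY}. It also gives $\gid_{R_\p}(M_\p)\leq\hid_R(M)$, in spite of Theorem~\ref{thmA}(b). We do not know whether Bass' conjecture, proved for $\hid$ in~\cite[Theorem~5.4]{SWT}, holds for $\tid$.

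Our last result (Theorem~\ref{fibres}) completes the comparison. Sather-Wagstaff asked whether finiteness of $\ciid$ implies that of $\uid$, and whether it survives completion~\cite[Question~2.9, Remark~2.5]{SW}. By~\cite{DFG}, both answers are yes for finitely generated modules, and the first is no in general. We find the exact obstruction.

\begin{intthm}\label{thmD}
For an $R$-module $M$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\uid_R(M)<\infty$.
\item $\ciid_{\wh R}(\wh R\otimes_RM)<\infty$.
\item $\ciid_R(M)<\infty$, and the formal fibre of $R$ at each prime in the small support of $M$ is Gorenstein.
\end{enumerate}
\end{intthm}

The positive results are proved for bounded complexes. Section~\ref{secback} fixes notation, Sections~\ref{secconic} and~\ref{secsupp} contain the counterexamples, and Appendix~\ref{app} has two change of rings lemmas used in Sections~\ref{secfin} and~\ref{secthick}.

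\section{Background}\label{secback}

We index complexes homologically and use the notation of~\cite[Section~2]{SWT}; numbered references to that paper follow its arXiv version. The definitions in the introduction apply verbatim to $X\in\Db(R)$. Using $\fd_Q(R'\otimes_RX)$ instead defines $\cifd_R(X)$.

Let $S$ be a ring. We write $\thick_S(Y)$ for the thick subcategory of $\D(S)$ generated by $Y$, and $\kappa(\q)$ for the residue field at a prime $\q$. Set
\begin{align*}
\supp_S(Y)&=\{\q\mid\kappa(\q)\lotimes_SY\not\simeq0\},\\
\cosupp_S(Y)&=\{\q\mid\rhom_S(\kappa(\q),Y)\not\simeq0\}.
\end{align*}
If $S$ is a quotient of $Q$, then $Q_\q$ is the localization at the preimage of $\q$. The depth and the width of $Y_\q$ are the same over $Q_\q$ as over $S_\q$.

\begin{fact}\label{basic}
Let $Y\in\Db(S)$.
\begin{enumerate}[\rm (a)]
\item $\id_S(Y)$ is the supremum of the $n$ with $\Ext^n_{S_\q}(\kappa(\q),Y_\q)\neq0$ for some $\q$; see~\cite{AF91}. Also, $\q\in\supp_S(Y)$ if and only if $\rhom_{S_\q}(\kappa(\q),Y_\q)\not\simeq0$; see~\cite{Fox}.
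\item If $\id_S(Y)$ is finite, then it equals $\sup_\q\{\depth(S_\q)-\width_{S_\q}(Y_\q)\}$ by~\cite[Theorem~2.10]{Yas}. The same formula holds for $\gid$ by~\cite[Theorem~2.2]{CSW}. The complexes of finite $\gid$ form a thick subcategory~\cite[Chapter~9]{CFH}.
\item If $Q\to S$ is a homomorphism and $J$ is an injective $S$-module, then $\id_Q\Hom_S(Y,J)\leq\fd_Q(Y)$ and $\fd_Q\Hom_S(Y,J)\leq\id_Q(Y)$; see~\cite[Section~4]{AF91}.
\end{enumerate}
\end{fact}

\begin{fact}\label{descent}
Flat $R$-modules have projective dimension at most $\dim(R)$ by~\cite{Jen,RG}. If $R'$ is a faithfully flat $R$-algebra, then $R$ is in the thick subcategory of $\D(R)$ generated by the direct sums of copies of $R'$. This is~\cite[Proposition~A.3]{SWT}, which builds on~\cite{Mat}.
\end{fact}

A sequence $\tau_1,\dots,\tau_c$ in a ring $Q$ is called \emph{regular} if each term is a non-zerodivisor modulo the earlier ones.

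\begin{fact}\label{ops}
Let $S=Q/(\tau_1,\dots,\tau_c)$ for a regular sequence, and let $G\in\Db(S)$. Lift the differential of a bounded below free resolution of $G$ to a map $\wt\partial$ of free $Q$-modules, and write $\wt\partial^{\,2}=\sum_j\tau_jt_j$. The maps $S\otimes_Qt_j$ define the \emph{cohomology operators} $\chi_j(G)\colon G\to\shift^2G$. They are natural in $G$ and compatible with flat base change. We need the following; see~\cite{AS,Eis,Gul74}.
\begin{enumerate}[\rm (a)]
\item Put $Q'=Q/(\tau_1,\dots,\tau_{c-1})$. The cone of $\chi_c(G)$ is $\shift(S\lotimes_{Q'}G)$. For $j<c$, restriction to $Q'$ takes $\chi_j(G)$ to the $j$th operator of $Q\to Q'$.
\item If $M$ and $N$ are finitely generated $S$-modules and $\Ext^n_Q(M,N)=0$ for $n\gg0$, then $\Ext_S(M,N)$ is finitely generated over $S[\chi_1,\dots,\chi_c]$.
\item $\rhom_Q(S,G)\simeq\shift^{-c}S\lotimes_QG$ in $\D(S)$.
\end{enumerate}
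\end{fact}

\section{Quasi-deformations Along a Conic}\label{secconic}

In this section $k$ is any field. We construct the ring $A$ of Theorem~\ref{thmB} and constrain its quasi-deformations. As in toric degenerations, we twist a monomial algebra by a superadditive function. The function is chosen so that one product of variables can be reduced in two ways, and comparing the two gives the equation of the conic.

\begin{constr}\label{weights}
Set
\[
B=k[u_1,u_2,u_3]/(u_1^2u_3^2-u_2^4),\qquad \Lambda=B/(u_1^2,u_2^2,u_3^2).
\]
Each $u_i$ is a non-zerodivisor on $B$. Write $\Delta=u_1^2u_3^2=u_2^4\in B$, and put $u_{11}=u_1$, $u_{12}=u_{21}=u_2$, and $u_{22}=u_3$.

Let $\Omega$ be the disjoint union of four $3$-element sets $I_1,I_2,J_1,J_2$, and put $U_{ij}=I_i\cup J_j$. For $\sigma\subseteq\Omega$ set
\begin{gather*}
h_{ij}(\sigma)=\max\{0,|\sigma\cap U_{ij}|-4\}\in\{0,1,2\},\\
p(\sigma)=u_1^{h_{11}(\sigma)}u_3^{h_{22}(\sigma)},\qquad q(\sigma)=u_2^{h_{12}(\sigma)+h_{21}(\sigma)}.
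\end{gather*}
Call $\sigma$ \emph{mixed} if $p(\sigma)\neq1$ and $q(\sigma)\neq1$. Define $w(\sigma)=\Delta$ if $\sigma$ is mixed, and $w(\sigma)=p(\sigma)q(\sigma)$ otherwise.
\end{constr}

\begin{lem}\label{divide}
If $\sigma,\sigma'\subseteq\Omega$ are disjoint, then $w(\sigma\cup\sigma')$ is a monomial multiple of $w(\sigma)w(\sigma')$ in $B$.
\end{lem}

\begin{proof}
Put $\omega=\sigma\cup\sigma'$. We have $h_{ij}(\sigma)+h_{ij}(\sigma')\leq h_{ij}(\omega)\leq2$. Hence $p(\sigma)p(\sigma')$ divides $p(\omega)$, which divides $w(\omega)$, with monomial quotients. The same is true for $q$.

Case 1: All $h_{ij}$ vanish on one of the two sets, say $\sigma'$. Then $w(\sigma')=1$. If $\sigma$ is mixed, then so is $\omega$, and $w(\sigma)=w(\omega)$. Otherwise $w(\sigma)$ is $p(\sigma)$ or $q(\sigma)$, so it divides $w(\omega)$.

Case 2: $h_{ij}(\sigma)>0$ and $h_{i'j'}(\sigma')>0$ for some indices. Then $\sigma$ omits at most one element of $U_{ij}$, and $\sigma'$ omits at most one element of $U_{i'j'}$. If $U_{ij}$ and $U_{i'j'}$ shared one of the $3$-element sets, then $\sigma$ and $\sigma'$ would meet. So $i'\neq i$ and $j'\neq j$. This applies to every such choice of indices, so each of $\sigma,\sigma'$ has exactly one positive $h$. Thus $w(\sigma)w(\sigma')$ equals $p(\sigma)p(\sigma')$ or $q(\sigma)q(\sigma')$.
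\end{proof}

\begin{constr}\label{ring}
In the ring $B[\Delta^{-1}][x_e\mid e\in\Omega]/(x_e^2\mid e\in\Omega)$ consider the elements
\[
b_\sigma=w(\sigma)^{-1}\prod_{e\in\sigma}x_e\qquad(\sigma\subseteq\Omega).
\]
They are linearly independent over $B$. By Lemma~\ref{divide} their $B$-span $\cA_0$ is a subalgebra. We have $b_\varnothing=1$ and $b_{\{e\}}=x_e$.

For $U=U_{ij}$ and $e\in U$ one has $w(U\smallsetminus e)=u_{ij}$ and $w(U)=u_{ij}^2$, while $w(\Omega)=\Delta$. Therefore
\begin{gather}
\prod_{f\in U\smallsetminus e}x_f=u_{ij}b_{U\smallsetminus e},\qquad x_eb_{U\smallsetminus e}=u_{ij}b_U,\label{rel1}\\
b_{U_{11}}b_{U_{22}}=b_\Omega=b_{U_{12}}b_{U_{21}}.\label{rel2}
\end{gather}
Define
\[
\cA=\cA_0\ltimes\Hom_B(\cA_0,B),\qquad A=\Lambda\otimes_B\cA.
\]
Then $\cA$ is finite free over $B$, and $A$ is finite free over $\Lambda$. The ring $\Lambda\otimes_B\cA_0$ is artinian and local with residue field $k$. Since $\Lambda$ is Gorenstein, $A$ is the trivial extension of this ring by the injective hull of $k$. So $A$ is an artinian Gorenstein local $k$-algebra with residue field $k$.
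\end{constr}

Nothing is assumed about the flat map in the next result, and $Q$ need not contain a field.

\begin{thm}\label{conic}
Let $A\to A'\from Q$ be a quasi-deformation. Let $\ft$ be the kernel of $Q\to A'$, let $\n$ be the maximal ideal of $Q$, and let $\wt u_i\in Q$ lift the image of $u_i$. Then there is an element $\mu\in Q$ with
\[
\wt u_2^{\,2}-\mu\wt u_1^{\,2}\in\n\ft .
\]
\end{thm}

\begin{proof}
The associated graded ring of $Q$ along $\ft$ is a polynomial ring $A'[T]=A'[T_1,\dots,T_c]$. Each $g\in\ft$ defines a linear form $[g]\in\ft/\ft^2$. Put $\ell_i=[\wt u_i^{\,2}]$ and $\ell_{ij}=[\wt u_{ij}^{\,2}]$. Choose lifts $\wt x_e,\wt b_\sigma\in Q$ and set $g_{ij}=\prod_{e\in U_{ij}}\wt x_e$. These products are in $\ft$ by~\eqref{rel1}. Plainly $g_{11}g_{22}=g_{12}g_{21}$, so
\begin{equation}\label{rankone}
[g_{11}][g_{22}]=[g_{12}][g_{21}]\quad\text{in }A'[T].
\end{equation}

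The ring $\bar A=\cA_0/(u_1,u_2,u_3)$ is a quotient of $A$, with $k$-basis $\{b_\sigma\}$. In it, $b_\sigma b_{\sigma'}$ is $b_{\sigma\cup\sigma'}$ or $0$, and it is $0$ when $\sigma$ meets $\sigma'$. For $U\subseteq\Omega$ let $\fdd_U\subseteq\bar A$ be the ideal spanned by the $b_\sigma$ with $\sigma\supsetneq U$. Set $P=\bar A\otimes_AA'[T]$, which is flat over $\bar A$.

Claim: For $U=U_{ij}$ one has $[g_{ij}]\in\ell_{ij}b_U+\fdd_UP$ in $P$.

Fix $e\in U$. By~\eqref{rel1} the elements
\[
\alpha=\prod_{f\in U\smallsetminus e}\wt x_f-\wt u_{ij}\wt b_{U\smallsetminus e},\qquad
\beta=\wt x_e\wt b_{U\smallsetminus e}-\wt u_{ij}\wt b_U
\]
are in $\ft$, and
\[
g_{ij}=\wt u_{ij}^{\,2}\wt b_U+\wt u_{ij}\beta+\wt x_e\alpha .
\]
Hence $[g_{ij}]-\ell_{ij}b_U\in x_eP$. The ideal $x_e\bar A$ is spanned by certain $b_\sigma$ with $e\in\sigma$. The element $b_U$ is not one of them, because $x_eb_{U\smallsetminus e}=0$ in $\bar A$. Thus $\bigcap_{e\in U}x_e\bar A\subseteq\fdd_U$. Flat extension commutes with finite intersections of ideals, and the claim follows.

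If $U'$ is the complement of $U$, then $\fdd_U$ annihilates $b_{U'}$ and $\fdd_{U'}$. So the claim, \eqref{rel2}, and~\eqref{rankone} give
\[
(\ell_1\ell_3-\ell_2^2)\,b_\Omega=0\quad\text{in }P.
\]
By flatness, the annihilator of $b_\Omega$ in $P$ is extended from its annihilator in $\bar A$, which is a proper ideal. Consequently $\ell_1\ell_3=\ell_2^2$ in $K[T]$, where $K=Q/\n$. In $K[T]$, either $\ell_1=0$ and then $\ell_2=0$, or $\ell_1$ is a prime element dividing $\ell_2$. In both cases $\ell_2$ is a scalar multiple of $\ell_1$ in $K[T]_1=\ft/\n\ft$. Take $\mu$ to be a lift of this scalar.
\end{proof}

Conversely, the points $(1:\mu:\mu^2)$ of the conic all occur.

\begin{constr}\label{Qmu}
Let $V$ be a field or a discrete valuation ring containing $k$, and let $\mu\in V$. The ring
\[
B_\mu=V[u_1,u_2,u_3]/(u_2^2-\mu u_1^2,\;u_3^2-\mu^2u_1^2)
\]
is a $B$-algebra, and it is free over $V[u_1]$. So $B_\mu\otimes_B\cA$ is free over $V[u_1]$ as well. Its quotient by the non-zerodivisor $u_1^2$ is the Gorenstein local ring $V\otimes_kA$. Let $Q_\mu$ be the localization of $B_\mu\otimes_B\cA$ at the preimage of the maximal ideal. Then $Q_\mu$ is Gorenstein and flat over $V$, and $Q_\mu/(u_1^2)=V\otimes_kA$.
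\end{constr}

\section{Support, Cosupport, and Failure of Localization}\label{secsupp}

We keep the notation of Section~\ref{secconic} and prove Theorems~\ref{thmA}(b) and~\ref{thmB}. Let $\theta$ be an indeterminate and set
\[
\Phi(\theta)=\begin{pmatrix}u_2&u_1\\-\theta u_1&-u_2\end{pmatrix},
\qquad\text{so that}\qquad \Phi(\theta)^2=(u_2^2-\theta u_1^2)\cdot 1 .
\]
Let $L$ be the cokernel of $\Phi(\theta)$ on $A[\theta]^2$. For a $k[\theta]$-module or complex $W$, put $L(W)=L\otimes_{k[\theta]}W$.

\begin{lem}\label{Lprops}
\begin{enumerate}[\rm (a)]
\item If $S$ is a flat $\Lambda$-algebra and $\mu\in S$, then the periodic complex with terms $S^2$ and differentials $\Phi(\mu)$ is exact.
\item The module $L$ is finite free over $k[\theta]$, and $L(W)\cong\Hom_{k[\theta]}(L,W)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $u_1S\cong S/u_1S$, the complex is an extension of two copies of its reduction modulo $u_1$. That reduction has differential $\operatorname{diag}(u_2,-u_2)$, so it is exact by flatness.

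(b) By (a), $L$ is isomorphic to the kernel of $\Phi(\theta)$ on $A[\theta]^2$, so it is free over $k[\theta]$. Since $A$ is Gorenstein, $\Hom_{k[\theta]}(L,k[\theta])$ is the kernel of the transpose of $\Phi(\theta)$. The transpose of a traceless $2\times2$ matrix is conjugate to its negative by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Hence $\Hom_{k[\theta]}(L,k[\theta])\cong L$ over $A[\theta]$.
\end{proof}

\begin{lem}\label{suff}
Let $V$ and $\mu$ be as in Construction~\ref{Qmu}. If $W\in\Db(V[\theta])$ and $\theta-\mu$ acts bijectively on its homology, then the $(V\otimes_kA)$-complex $L(W)$ has finite flat dimension and finite injective dimension over $Q_\mu$.
\end{lem}

\begin{proof}
The functor $L(-)$ is exact, so we may assume that $W$ is a module. The $Q_\mu$-module $G=(Q_\mu\otimes_VW)^2$ has finite flat dimension, because $V$ is regular and $Q_\mu$ is flat over $V$. The element $u_1^2$ is a non-zerodivisor on $G$, because $Q_\mu/(u_1^2)$ is flat over $V$.

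On $G$ we have $\Phi(\theta)^2=(\mu-\theta)u_1^2$. Thus $\Phi(\theta)$ is injective and its cokernel is killed by $u_1^2$. This gives an exact sequence $0\to G\to G\to L(W)\to0$. So $L(W)$ has finite flat dimension over the Gorenstein ring $Q_\mu$, hence finite injective dimension.
\end{proof}

\begin{thm}\label{criteria}
Let $W$ be a $k[\theta]$-module.
\begin{enumerate}[\rm (a)]
\item $\hid_A(L(W))<\infty$ if and only if $\cosupp_{k[\theta]}(W)\neq\Spec k[\theta]$.
\item $\ciid_A(L(W))<\infty$ if and only if $\supp_{k[\theta]}(W)\neq\Spec k[\theta]$. The same criterion holds for $\cifd_A(L(W))$.
\end{enumerate}
\end{thm}

\begin{proof}
First let $\p\in\Spec k[\theta]$, put $V=\kappa(\p)$, and let $\mu\in V$ be the image of $\theta$. For $A'=V\otimes_kA$ we have
\[
\rhom_A(A',L(W))\simeq L(\Hom_k(V,W)),\qquad A'\otimes_AL(W)\cong L(V\otimes_kW).
\]
The complex $V[\theta]\xrightarrow{\theta-\mu}V[\theta]$ is a free resolution of $\kappa(\p)$ over $k[\theta]$. So $\theta-\mu$ is bijective on $\Hom_k(V,W)$ if $\p\notin\cosupp(W)$, and it is bijective on $V\otimes_kW$ if $\p\notin\supp(W)$. Lemma~\ref{suff} and the quasi-deformation $A\to A'\from Q_\mu$ now give the ``if'' statements.

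For the converses, let $A\to A'\from Q$ be any quasi-deformation and let $K$ be the residue field of $Q$. Take $\mu$ from Theorem~\ref{conic}, and use the same letter for its images in $A'$ and $K$. Let $\p$ be the kernel of the map $k[\theta]\to K$ with $\theta\mapsto\mu$.

Put $L'=A'\otimes_AL$. Let $L_\mu$ be the cokernel of $\Phi(\mu)$ on $(A')^2$, with $\theta$ acting as $\mu$. By Lemma~\ref{Lprops}(a), $L'$ embeds in $A'[\theta]^2$, so there is an exact sequence
\begin{equation}\label{ses}
0\to L'\xrightarrow{\theta-\mu}L'\to L_\mu\to0 .
\end{equation}

Claim: $\pd_Q(L_\mu)=\infty=\id_Q(L_\mu)$.

By Lemma~\ref{Lprops}(a), the minimal $A'$-free resolution of $L_\mu$ is infinite with all differentials $\Phi(\mu)$. Lift this matrix to $Q$ using $\wt u_1,\wt u_2,\mu$. The square of the lift is a scalar in $\n\ft$. Hence each $\chi_j(L_\mu)$ is in $\n\Ext^2_{A'}(L_\mu,L_\mu)$, and so the operators annihilate both $\Ext_{A'}(L_\mu,K)$ and $\Ext_{A'}(K,L_\mu)$.

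If $\pd_Q(L_\mu)$ were finite, Fact~\ref{ops}(b) would make $\pd_{A'}(L_\mu)$ finite, which it is not. If $\id_Q(L_\mu)$ were finite, the same fact would make $\id_{A'}(L_\mu)$ finite. The exact sequence $0\to L_\mu\to(A')^2\to L_\mu\to0$ would then show that $A'$ is Gorenstein, and again $\pd_{A'}(L_\mu)$ would be finite. This proves the claim.

Let $F$ be a resolution of $K$ by finite free $Q$-modules. Set $Z=F\otimes_QL_\mu$ and $Z'=\Hom_Q(F,L_\mu)$, viewed as complexes over $k[\theta]$. Their homology modules are $K$-vector spaces on which $\theta$ acts as $\mu$, so they are direct sums of copies of $\kappa(\p)$. The ring $k[\theta]$ is hereditary. Thus each of $Z$ and $Z'$ is a direct sum of shifts of $\kappa(\p)$ in $\D(k[\theta])$. By the claim, infinitely many different shifts occur in each.

(a) Lemma~\ref{Lprops}(b) and adjointness give $\rhom_A(A',L(W))\simeq\rhom_{k[\theta]}(L',W)$. Suppose this complex has finite injective dimension over $Q$. By~\eqref{ses}, so does $\rhom_{k[\theta]}(L_\mu,W)$. Then
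\[
\rhom_Q(K,\rhom_{k[\theta]}(L_\mu,W))\simeq\rhom_{k[\theta]}(Z,W)
\]
has bounded homology. This forces $\rhom_{k[\theta]}(\kappa(\p),W)\simeq0$.

(b) Suppose $A'\otimes_AL(W)\simeq L'\lotimes_{k[\theta]}W$ has finite injective or finite flat dimension over $Q$. By~\eqref{ses}, so does $L_\mu\lotimes_{k[\theta]}W$. Since $W$ has a finite flat resolution, we have
\[
\rhom_Q(K,L_\mu\lotimes_{k[\theta]}W)\simeq Z'\lotimes_{k[\theta]}W,\qquad
K\lotimes_Q(L_\mu\lotimes_{k[\theta]}W)\simeq Z\lotimes_{k[\theta]}W .
\]
One of these has bounded homology, which forces $\kappa(\p)\lotimes_{k[\theta]}W\simeq0$.
\end{proof}

Set $W_\oplus=\bigoplus\kappa(\p)$ and $W_\Pi=\prod\kappa(\p)$, where $\p$ runs through the infinitely many maximal ideals of $k[\theta]$. Each non-zero polynomial acts bijectively on all but finitely many factors. So $W_\Pi/W_\oplus$ is a non-zero $k(\theta)$-vector space. Also, $\rhom_{k[\theta]}(k(\theta),W_\Pi)\simeq0$.

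\begin{lem}\label{between}
If $W$ is a $k[\theta]$-module with $W_\oplus\subseteq W\subsetneq W_\Pi$, then $\cosupp(W)=\Spec k[\theta]$.
\end{lem}

\begin{proof}
For each maximal ideal $\p$ we have $\Hom(\kappa(\p),W)\neq0$. The module $W_\Pi/W$ is a non-zero quotient of a $k(\theta)$-vector space. Therefore $\Ext^1(k(\theta),W)\cong\Hom(k(\theta),W_\Pi/W)$ is non-zero.
\end{proof}

Here is Theorem~\ref{thmB}. It also shows that the inequality $\cifd(X^\vee)\leq\hid(X)$ of~\cite[Theorem~4.5(a)]{SWT} does not extend to arbitrary modules.

\begin{thm}\label{incomp}
Let $M=L(W_\oplus)$ and $N=L(W_\Pi)$. Then $N\cong M^\vee$, and
\[
\ciid_A(M)<\infty=\hid_A(M),\qquad \hid_A(N)<\infty=\ciid_A(N).
\]
Moreover, $\cifd_A(N^\vee)=\infty$.
\end{thm}

\begin{proof}
Write $(-)^*=\Hom_k(-,k)$. Lemma~\ref{Lprops}(b) gives $L(W)^\vee\cong L(W^*)$, and $W_\oplus^*\cong W_\Pi$. The support of $W_\oplus$ and the cosupport of $W_\Pi$ omit the zero ideal. The cosupport of $W_\oplus$ is everything by Lemma~\ref{between}.

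Both $W_\Pi$ and $W_\Pi^*$ have $\kappa(\p)$ as a summand for each maximal ideal $\p$. Neither is torsion, since they have $W_\Pi/W_\oplus$ as a quotient and $(W_\Pi/W_\oplus)^*$ as a submodule, respectively. So both have full support. Now apply Theorem~\ref{criteria}.
\end{proof}

Next we prove Theorem~\ref{thmA}(b). Let $V=k[\![s]\!]$, with fraction field $F$. The ring $R=V\otimes_kA$ is complete, local, and Gorenstein of dimension one. Let $\p$ be its nilradical. Then $R_\p=F\otimes_kA$ is the ring of Construction~\ref{ring} over the field $F$.

\begin{thm}\label{nonloc}
Let $g$ run through the irreducible polynomials of positive degree in $V[\theta]$, up to units, and set
\[
W=\prod_gV[\theta]/(g),\qquad W'=\bigoplus_g\Hom_V(V[\theta]/(g),F/V).
\]
The $R$-modules $M=L(W)$ and $N=L(W')$ satisfy
\begin{align*}
\hid_R(M)&<\infty=\hid_{R_\p}(M_\p),\\
\ciid_R(N)&<\infty=\ciid_{R_\p}(\rhom_R(R_\p,N)).
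\end{align*}
\end{thm}

\begin{proof}
Let $V'=V[\mu]_{(s)}$, where $\mu$ is an indeterminate, and put $R'=V'\otimes_kA$. Construction~\ref{Qmu}, applied to $V'$, gives a quasi-deformation $R\to R'\from Q_\mu$. We have
\[
\rhom_R(R',M)\simeq L(\rhom_V(V',W)),\qquad R'\otimes_RN\cong L(V'\otimes_VW').
\]
The $V[\theta]$-module $V'[\theta]/(\theta-\mu)$ is $V[\theta]_{(s)}$, on which every $g$ acts bijectively. Each factor of $W$ and each summand of $W'$ is killed by some $g$. Hence
\[
\rhom_{V[\theta]}(V[\theta]_{(s)},W)\simeq0\simeq V[\theta]_{(s)}\lotimes_{V[\theta]}W'.
\]
This says that $\theta-\mu$ is invertible on $\rhom_V(V',W)$ and on $V'\otimes_VW'$. Lemma~\ref{suff} gives the two finiteness assertions.

By Gauss' lemma the polynomials $g$ correspond bijectively to the maximal ideals of $F[\theta]$, and $V[\theta]/(g)$ is torsion-free over $V$. So
\[
\bigoplus_gF[\theta]/(g)\subseteq W[s^{-1}]\subseteq\prod_gF[\theta]/(g).
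\]
The second inclusion is strict: an element with component $s^{-n}$ at $g=\theta-s^n$ for all $n\geq1$ is not in $W[s^{-1}]$. Since $M_\p=L(W[s^{-1}])$, Lemma~\ref{between} and Theorem~\ref{criteria}(a) over the field $F$ give $\hid_{R_\p}(M_\p)=\infty$.

The $V$-module $W'$ is injective, so $\rhom_R(R_\p,N)\simeq L(H)$ with $H=\Hom_V(F,W')$. For each $g$, the $F[\theta]$-module $H$ has a non-zero summand killed by $g$. The summands of $W'$ indexed by $\theta-s^n$ are copies of $F/V$, and $x\mapsto(s^nx+V)_{n\geq1}$ is a well-defined map from $F$ to their direct sum. A non-zero $h\in F[\theta]$ multiplies the $n$th component of this map by $h(s^n)$, which is non-zero for almost all $n$. So $H$ is not torsion, and it has full support. Theorem~\ref{criteria}(b) finishes the proof.
\end{proof}

\section{Finite Complexes and Formal Fibres}\label{secfin}

Here $R$ is again an arbitrary local ring, and we prove Theorems~\ref{thmD} and~\ref{thmA}(a). Both depend on the next result.

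\begin{prop}\label{gorfib}
Let $X\in\Db(R)$, and let $R\to R'\from Q$ be a quasi-deformation with $\id_Q(R'\otimes_RX)<\infty$.
\begin{enumerate}[\rm (a)]
\item The fibres of $R\to R'$ over the primes in $\supp_R(X)$ are Gorenstein.
\item Let $R\to R''\from Q''$ be a quasi-deformation of the same codimension. Assume given compatible local maps $R'\to R''$ and $Q\to Q''$ that induce $Q''\lotimes_QR'\simeq R''$. If the fibres of $R\to R''$ over $\supp_R(X)$ are Gorenstein, then $\id_{Q''}(R''\otimes_RX)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Y=R'\otimes_RX$ and $Z=\rhom_Q(R',Y)$, and fix an integer $e\geq\id_Q(Y)$. By Fact~\ref{ops}(c) and Lemma~\ref{nilp}(a), $Z$ is in $\thick_{R'}(Y)$. Let $\q\in\Spec R'$ lie over $\p$, and write $T=R'_\q/\p R'_\q$ and $K=\kappa(\q)$. Adjointness and Lemma~\ref{fibre}(a) give
\begin{equation}\label{kun}
\rhom_{Q_\q}(K,Y_\q)\simeq\rhom_{R'_\q}(K,Z_\q)\simeq\rhom_T(K,T)\otimes_K\rho_\q(Z).
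\end{equation}
The left side has no cohomology in degrees above $e$. It is non-zero exactly when $\q\in\supp_{R'}(Y)$, that is, when $\p\in\supp_R(X)$.

The complex $\rhom_T(K,T)$ is non-zero and has its cohomology in non-negative degrees. So $\rho_\q(Z)$ has no cohomology above degree $e$, and it is non-zero exactly when $\p\in\supp_R(X)$. For such $\p$ the complex $\rhom_T(K,T)$ must be bounded. This proves (a).

For (b), Fact~\ref{ops}(c) gives $\rhom_{Q''}(R'',R''\otimes_RX)\simeq R''\lotimes_{R'}Z$. Let $\q''\in\Spec R''$ lie over $\q$, and consider~\eqref{kun} for $R\to R''\from Q''$ at $\q''$. By Lemma~\ref{fibre}(b), its last factor is $\kappa(\q'')\otimes_K\rho_\q(Z)$. If this is non-zero, then the fibre ring at $\q''$ is Gorenstein, and the other factor is concentrated in a single degree at most $\dim(R'')$. Hence $\id_{Q''}(R''\otimes_RX)\leq e+\dim(R'')$ by Fact~\ref{basic}(a).
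\end{proof}

\begin{thm}\label{fibres}
For $X\in\Db(R)$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\uid_R(X)<\infty$.
\item $\ciid_{\wh R}(\wh R\otimes_RX)<\infty$.
\item $\ciid_R(X)<\infty$, and the formal fibres of $R$ over $\supp_R(X)$ are Gorenstein.
\end{enumerate}
\end{thm}

\begin{proof}
(ii) $\Rightarrow$ (iii) A quasi-deformation $\wh R\to R'\from Q$ is also one of $R$, so $\ciid_R(X)<\infty$. By Proposition~\ref{gorfib}(a), the fibres of $R\to R'$ over $\supp_R(X)$ are Gorenstein. They are faithfully flat over the corresponding formal fibres, which are therefore Gorenstein.

(i) $\Rightarrow$ (iii) Now $R'$ has Gorenstein formal fibres. So Proposition~\ref{gorfib}(a) shows that the fibres of $R\to\wh{R'}$ over $\supp_R(X)$ are Gorenstein. Descend along the faithfully flat map $\wh R\to\wh{R'}$ as before.

(iii) $\Rightarrow$ (i) and (ii) Choose $R\to R'\from Q$ with $\id_Q(R'\otimes_RX)<\infty$. After localizing at a minimal prime of $\m R'$, we may assume that $R'/\m R'$ is artinian. The construction in~\cite[Lemma~3.1]{SW} then provides $R\to R''\from Q''$ and maps as in Proposition~\ref{gorfib}(b), with $Q''$ complete and $R''/\m R''$ Gorenstein.

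The map $\wh R\to R''$ is flat with Gorenstein closed fibre, and $\wh R$ has a dualizing complex. So all of its fibres are Gorenstein: apply~\cite[(5.1)]{AF92} to this map and to its localizations. With (iii), it follows that the fibres of $R\to R''$ over $\supp_R(X)$ are Gorenstein. Thus $\id_{Q''}(R''\otimes_RX)<\infty$, which gives both (i) and (ii).
\end{proof}

The following contains Theorem~\ref{thmA}(a). The new point is that finiteness of $\ciid$ implies finiteness of $\hid$. The other implications between the four invariants are in~\cite[Section~5]{DFG}.

\begin{thm}\label{finite}
For $X\in\Dfb(R)$ and $\p\in\Spec R$ one has
\[
\hid_R(X)=\ciid_R(X)=\uid_R(X)=\hid_{\wh R}(\wh R\otimes_RX)
\]
and $\hid_{R_\p}(X_\p)\leq\hid_R(X)$.
\end{thm}

\begin{proof}
Suppose that $Y=R'\otimes_RX$ has finite injective dimension over $Q$ for some quasi-deformation $R\to R'\from Q$. Consider the thick subcategory
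\[
\mathcal U=\{F\in\D(R)\mid \id_Q\rhom_R(R',X\lotimes_RF)<\infty\}.
\]

Claim 1: If $E$ and $E'$ are injective $R$-modules, then $\Hom_R(E,E')\in\mathcal U$.

Since $X$ is in $\Dfb(R)$, Hom-evaluation, adjointness, and flat base change yield
\begin{align*}
\rhom_R(R',X\lotimes_R\Hom_R(E,E'))
&\simeq\Hom_R(R'\otimes_R\rhom_R(X,E),E')\\
&\simeq\Hom_{R'}(\rhom_{R'}(Y,R'\otimes_RE),\Hom_R(R',E')).
\end{align*}
The summands $E_R(R/\q)$ of $E$ with $X_\q\simeq0$ do not contribute to $\rhom_R(X,E)$. So we may assume that all associated primes of $E$ are in $\supp_R(X)$. The fibres of $R\to R'$ over these primes are Gorenstein by Proposition~\ref{gorfib}(a). Lemma~\ref{fibre}(a), applied to $E$, then gives $\id_{R'}(R'\otimes_RE)\leq\dim(R')$. By Fact~\ref{basic}(c), the complex $\rhom_{R'}(Y,R'\otimes_RE)$ has finite flat dimension over $Q$. A second use of that fact proves the claim.

Claim 2: $R\in\mathcal U$.

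If $F$ is flat, then $F^\vee$ is injective, so $F^{\vee\vee}\in\mathcal U$ by Claim~1. Moreover, $F^{\vee\vee}$ is flat and pure-injective, and $F\to F^{\vee\vee}$ is a pure embedding, so its cokernel is flat. Put $F_0=R$ and $F_{i+1}=F_i^{\vee\vee}/F_i$. With $d=\dim(R)$, dimension shifting and Fact~\ref{descent} give
\[
\Ext^1_R(F_{d+1},F_d)\cong\Ext_R^{d+1}(F_{d+1},F_0)=0 .
\]
So $F_d$ is a summand of $F_d^{\vee\vee}$ and lies in $\mathcal U$. Descending induction shows that $F_0\in\mathcal U$.

Claim~2 says that $\ciid_R(X)<\infty$ implies $\hid_R(X)<\infty$. The latter implies $\uid_R(X)<\infty$ by~\cite[Corollary~5.5]{DFG}; the argument is the one in the proof of~\cite[Theorem~5.4]{SWT}. By Theorem~\ref{fibres}, this implies $\ciid_{\wh R}(\wh R\otimes_RX)<\infty$, and that in turn implies $\ciid_R(X)<\infty$. These implications also hold over $\wh R$. So the four invariants are finite simultaneously. When finite, each equals $\depth(R)-\inf(X)$ by~\cite[Proposition~2.11]{SW} and~\cite[Corollary~3.4]{SWT}.

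Finally, localizing a quasi-deformation at a prime over $\p$ shows that $\ciid_{R_\p}(X_\p)\leq\ciid_R(X)$. The equalities just proved, over $R$ and over $R_\p$, give the last assertion.
\end{proof}

\section{The Thick Complete Intersection Injective Dimension}\label{secthick}

This section proves Theorem~\ref{thmC}. The older invariants transport a complex from $R$ to $R'$, and so they require a choice between tensor and Hom. We go in the other direction, by restriction of scalars, where there is no choice to make.

\begin{defn}\label{defth}
A \emph{global quasi-deformation} of $R$ is a diagram $R\to S\from Q$ of rings that need not be local, where $S$ is flat over $R$ and $Q\to S$ is onto with kernel generated by a regular sequence.

Let $\cI(R)$ be the thick subcategory of $\D(R)$ generated by the complexes $Y\in\Db(S)$ with $\id_Q(Y)<\infty$, taken over all global quasi-deformations. We call these $Y$ the \emph{generators}. Define $\cF(R)$ in the same way with $\fd_Q$ in place of $\id_Q$. For $X\in\Db(R)$ set
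\[
\tid_R(X)=\begin{cases}\gid_R(X)&\text{if }X\in\cI(R),\\ \infty&\text{otherwise.}\end{cases}
\]
\end{defn}

\begin{prop}\label{formal}
Let $X\in\Db(R)$ and $\p\in\Spec R$.
\begin{enumerate}[\rm (a)]
\item If $\ciid_R(X)$ or $\hid_R(X)$ is finite, then $X\in\cI(R)$. If $\cifd_R(X)$ is finite, then $X\in\cF(R)$.
\item If $X\in\cI(R)$, then $X_\p$ and $\rhom_R(R_\p,X)$ are in $\cI(R_\p)$.
\item Matlis duality sends $\cI(R)$ into $\cF(R)$, and $\cF(R)$ into $\cI(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $\id_Q(R'\otimes_RX)<\infty$, then every direct sum of copies of $R'\otimes_RX$ is a generator. So the thick subcategory of those $F$ with $F\lotimes_RX\in\cI(R)$ contains all direct sums of copies of $R'$. It contains $R$ by Fact~\ref{descent}. The same argument handles $\cifd$. For $\hid$, use $\rhom_R(F,X)$ and products of copies of $\rhom_R(R',X)$.

(b) It suffices to treat a generator $Y$. Let $U\subseteq Q$ be the preimage of the image of $R\smallsetminus\p$ in $S$. Then $R_\p\to S_\p\from U^{-1}Q$ is a global quasi-deformation, and $S_\p\simeq U^{-1}Q\lotimes_QS$. The $S_\p$-complexes
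\[
Y_\p\cong U^{-1}Y\qquad\text{and}\qquad\rhom_S(S_\p,Y)\simeq\rhom_Q(U^{-1}Q,Y)
\]
have finite injective dimension over $U^{-1}Q$. The second one is $\rhom_R(R_\p,Y)$.

(c) For an $S$-complex $Y$ we have $Y^\vee\cong\Hom_S(Y,S^\vee)$, and $S^\vee$ is injective over $S$. Apply Fact~\ref{basic}(c).
\end{proof}

\begin{thm}\label{gidthm}
Each $X\in\cI(R)$ has finite Gorenstein injective dimension and is in the Bass class of every semidualizing $R$-complex $C$.
\end{thm}

\begin{proof}
Both conclusions define thick subcategories containing the injective $R$-modules; see Fact~\ref{basic}(b) and~\cite[(4.4)]{Chr}. Fix a global quasi-deformation $R\to S\from Q$ whose regular sequence has length $c$. Let $\cG$ be the class of $S$-modules $Y$ with $\id_Q(Y)\leq c$. It is closed under extensions and under cokernels of injections.

Injective $S$-modules belong to $\cG$, and they are injective over $R$. If $Y$ is a generator, then the sufficiently high cosyzygies in its injective resolution over $S$ are in $\cG$. So it is enough to treat $Y\in\cG$.

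Claim 1: For $Y\in\cG$ there is an exact sequence $0\to Y'\to J\to Y\to0$ with $J$ injective over $S$ and $Y'\in\cG$.

Let $E^0\to\cdots\to E^c$ be an injective resolution of $Y$ over $Q$. The complex $J^\bullet=\Hom_Q(S,E^\bullet)$ consists of injective $S$-modules. Its cohomology modules are $\Ext^i_Q(S,Y)\cong Y^{\binom ci}$, which are in $\cG$. Working up from degree $0$, the closure properties of $\cG$ show that all cocycle and coboundary modules of $J^\bullet$ are in $\cG$. The surjection $J^c\to\Ext_Q^c(S,Y)\cong Y$ proves the claim.

Claim 2: Each $Y\in\cG$ is Gorenstein injective over $R$.

Let $E$ be an injective $R$-module and put $G=S\otimes_RE$. As $S$ is flat, $G$ is injective over $R$. Hence $\Ext^2_S(G,G)\cong\Ext^2_R(E,G)=0$, and all operators $\chi_j(G)$ vanish. Lemma~\ref{nilp}(b) shows that $\Ext^n_R(E,Y)\cong\Ext^n_S(G,Y)$ vanishes for $n\gg0$, uniformly in $Y\in\cG$. Dimension shifting along the sequences of Claim~1 gives $\Ext^1_R(E,Y)=0$ for all $Y\in\cG$.

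Now iterate Claim~1 and splice with an injective resolution of $Y$ over $S$. This gives an exact complex of injective $R$-modules whose cycles are all in $\cG$ and include $Y$. It stays exact under $\Hom_R(E,-)$, as required.

Claim 3: Each $Y\in\cG$ is in the Bass class of $C$.

For $G=S\otimes_RC$ we again have $\Ext^2_S(G,G)=0$. By Lemma~\ref{nilp}(b), the complexes $\rhom_R(C,Y)$ with $Y\in\cG$ are uniformly bounded. Let $\Gamma(Y)$ be the cone of the evaluation map $C\lotimes_R\rhom_R(C,Y)\to Y$. Then the numbers $\inf\Gamma(Y)$ have a common lower bound for $Y\in\cG$. Since $\Gamma$ vanishes on injective modules, Claim~1 gives $\Gamma(Y)\simeq\shift\Gamma(Y')$. Iterating, we get $\Gamma(Y)\simeq0$.
\end{proof}

So $\tid_R(X)$ is finite precisely when $X\in\cI(R)$. This gives Theorem~\ref{thmC}(c). Parts (a) and (b) come next.

\begin{cor}\label{ineq}
For $X\in\Db(R)$ and $\p\in\Spec R$ one has
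\[
\gid_R(X)\leq\tid_R(X)\leq\min\{\ciid_R(X),\hid_R(X)\}.
\]
Both $\tid_{R_\p}(X_\p)$ and $\tid_{R_\p}(\rhom_R(R_\p,X))$ are at most $\tid_R(X)$.
\end{cor}

\begin{proof}
If $\hid_R(X)$ is finite, then it equals $\gid_R(X)$ by~\cite[Theorem~3.3]{SWT}, and $X\in\cI(R)$.

Suppose $\id_Q(R'\otimes_RX)<\infty$ for a quasi-deformation of codimension $c$. Then $\gid_R(X)$ is finite. Given $\p$, let $\q$ be a minimal prime of $\p R'$. We have $\depth(Q_\q)=\depth(R_\p)+c$, and $(R'\otimes_RX)_\q$ has the same width as $X_\p$. The two formulas in Fact~\ref{basic}(b) now give $\gid_R(X)\leq\id_Q(R'\otimes_RX)-c$.

For the last assertion let $X\in\cI(R)$. By Proposition~\ref{formal}(b), only the values of $\gid$ need to be compared, and they are finite. For $X_\p$ use Fact~\ref{basic}(b). For the colocalization, recall that $\pd_R(R_\p)<\infty$. So if $H$ is Gorenstein injective over $R$, then $\Ext^{\geq1}_R(R_\p,H)=0$. Applying $\Hom_R(R_\p,-)$ to a complete injective resolution of $H$ gives one over $R_\p$, by adjointness. Hence $\Hom_R(R_\p,-)$ turns a Gorenstein injective resolution of $X$ into one of $\rhom_R(R_\p,X)$.
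\end{proof}

An object of $\cI(R)$ may be built from several unrelated deformations. To bound its Bass numbers we construct one test complex that works for all of them at once. The iterated cones below are Koszul objects, as used in~\cite{BIK,Ber}.

\begin{thm}\label{bass}
There is an integer $r\geq0$, depending only on $R$, with the following property. If $X\in\cI(R)$ has finite Bass numbers $\mu^n_R(X)$, then $\mu_R^n(X)=O(n^{r-1})$.
\end{thm}

\begin{proof}
Write $\wh R=P/I$, where $P$ is a power series ring over a Cohen ring, or over a field if $k$ has characteristic $0$. Let $\eta_1,\dots,\eta_r$ generate $\Hom_{\wh R}(I/I^2,\wh R)$.

Let $F$ be a bounded below complex of finite free $\wh R$-modules, and lift its differential to $\wt\partial$ over $P$. The entries of $\wt\partial^{\,2}$ lie in $I$. Applying $\eta_l$ to them gives a chain map $z_l\colon F\to\shift^2F$. If $\wt f$ lifts a chain map, then $h=\wt\partial\wt f-\wt f\wt\partial$ has entries in $I$, and
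\[
\wt\partial^{\,2}\wt f-\wt f\wt\partial^{\,2}=\wt\partial h+h\wt\partial .
\]
Applying $\eta_l$ shows that $z_l$ is natural up to homotopy. So the $z_l$ are natural transformations from the identity of $\Dfb(\wh R)$ to $\shift^2$. They commute with suspension and with one another.

Put $N_0=k$, and let $N_l$ be the cone of $z_l\colon N_{l-1}\to\shift^2N_{l-1}$. Each $N_l$ is in $\thick_{\wh R}(k)$. By naturality, $z_l^2$ vanishes on $N_l$, and nilpotence passes to cones. Hence all of $z_1,\dots,z_r$ are nilpotent on $N_r$.

Claim: For every $X\in\cI(R)$ one has $\Ext^n_R(N_r,X)=0$ for $n\gg0$.

We may assume that $X$ is a generator attached to $R\to S\from Q$. Put $G=S\otimes_RN_r\in\Dfb(S)$. By adjointness and Lemma~\ref{nilp}(b), it suffices to show that each $\chi_j(G)$ is nilpotent.

The annihilators in $S$ of the powers of $\chi_j(G)$ form an ascending chain. So nilpotence can be tested after localizing and completing at each prime in the support of $G$, and these primes lie over $\m$. Thus we may assume that $S$ and $Q$ are complete local rings, with $\wh R\to S$ flat and local. Then $G\simeq S\otimes_{\wh R}N_r$.

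By the lifting property of Cohen rings~\cite[$0_{\mathrm{IV}}$, 19.8.6]{EGA}, the map $P\to\wh R\to S$ lifts to a homomorphism $\psi\colon P\to Q$. The congruences
\[
\psi(f)\equiv\sum_j\xi_j(f)\tau_j\pmod{(\tau_1,\dots,\tau_c)^2}\qquad(f\in I)
\]
define $\wh R$-linear maps $\xi_j\colon I/I^2\to S$. As $S$ is flat over $\wh R$, we can write $\xi_j=\sum_la_{jl}\eta_l$ with $a_{jl}\in S$. Take a lift to $P$ of a free resolution of $N_r$, and use its base change along $\psi$ to compute $\chi_j(G)$. This gives
\[
\chi_j(G)=\sum_la_{jl}\,(S\otimes z_l).
\]
The right side is a sum of commuting nilpotent elements, which proves the claim.

Now assume that $X$ has finite Bass numbers, and let $\lambda_l(n)$ be the length of $\Ext_R^n(N_l,X)$. These lengths are finite and vanish for $n\ll0$. The triangles defining the $N_l$ give
\[
\lambda_{l-1}(n)\leq\lambda_{l-1}(n-2)+\lambda_l(n+1).
\]
By the claim, $\lambda_r(n)=0$ for $n\gg0$. Descending induction yields $\lambda_l(n)=O(n^{r-1-l})$, and $\lambda_0(n)=\mu_R^n(X)$.
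\end{proof}

Theorems~\ref{gidthm} and~\ref{bass} give Theorem~\ref{thmC}(d). The remaining part is a consequence.

\begin{cor}
The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\tid_R(k)<\infty$.
\item $\wh R$ is a complete intersection.
\item $\cI(R)=\Db(R)$.
\end{enumerate}
\end{cor}

\begin{proof}
The Bass numbers of $k$ are its Betti numbers. So (i) implies (ii) by Theorem~\ref{bass} and Gulliksen's theorem~\cite{Gul80} that polynomial growth of these numbers characterizes complete intersections. Condition (ii) implies (iii) by~\cite[Theorem~5.1]{SWT} and Proposition~\ref{formal}(a). Clearly (iii) implies (i).
\end{proof}

\begin{ex}
Both inequalities in the display of Corollary~\ref{ineq} can be strict. For the first, take $X=k$ over a Gorenstein ring whose completion is not a complete intersection. For the second, take $X=M\oplus N$ with $M$ and $N$ as in Theorem~\ref{incomp}. Then $\ciid_A(X)=\hid_A(X)=\infty$, whereas $\tid_A(X)=0$.
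\end{ex}

\appendix

\section{Change of Rings}\label{app}

\begin{lem}\label{nilp}
Let $S=Q/(\tau_1,\dots,\tau_c)$ for a regular sequence, and let $G\in\Db(S)$.
\begin{enumerate}[\rm (a)]
\item $S\lotimes_QG$ is in $\thick_S(G)$.
\item If each $\chi_j(G)$ is nilpotent, then there is an integer $n_0$ such that $\Ext^n_S(G,Y)=0$ for all $Y\in\Db(S)$ and all $n>n_0+\id_Q(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $c$. For $c=0$ both parts are clear, with any $n_0\geq\sup(G)$. Let $c>0$ and $Q'=Q/(\tau_1,\dots,\tau_{c-1})$.

(a) By induction, $Q'\lotimes_QG\in\thick_{Q'}(G)$. So $S\lotimes_QG$ is in $\thick_S(S\lotimes_{Q'}G)$, which is contained in $\thick_S(G)$ by Fact~\ref{ops}(a).

(b) The complexes satisfying the conclusion form a thick subcategory. By Fact~\ref{ops}(a), the operators of $Q\to Q'$ are nilpotent on $G$. Since
\[
\Ext^n_S(S\lotimes_{Q'}G,Y)\cong\Ext^n_{Q'}(G,Y),
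\]
the induction hypothesis puts the cone of $\chi_c(G)$ in this subcategory. By the octahedral axiom, it contains the cone of every power of $\chi_c(G)$. Some power is zero, and its cone has $\shift G$ as a summand.
\end{proof}

For $Z=S\otimes_RX$, part (a) of the last lemma is the product formula for Bass numbers of Foxby and Thorup~\cite{FT}.

\begin{lem}\label{fibre}
Let $S$ be a flat $R$-algebra, $X\in\Db(R)$, and $Z\in\thick_S(S\otimes_RX)$. For $\q\in\Spec S$ lying over $\p$, put $T=S_\q/\p S_\q$ and $K=\kappa(\q)$, and set
\[
\rho_\q(Z)=K\lotimes_T\rhom_{S_\q}(T,Z_\q).
\]
\begin{enumerate}[\rm (a)]
\item $\rhom_{S_\q}(K,Z_\q)\simeq\rhom_T(K,T)\otimes_K\rho_\q(Z)$. Furthermore, $\rho_\q(S\otimes_RX)\simeq K\otimes_{\kappa(\p)}\rhom_{R_\p}(\kappa(\p),X_\p)$.
\item If $S\to S'$ is a homomorphism of flat $R$-algebras and $\q'\in\Spec S'$ lies over $\q$, then $\rho_{\q'}(S'\lotimes_SZ)\simeq\kappa(\q')\otimes_K\rho_\q(Z)$.
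\end{enumerate}
\end{lem}

\begin{proof}
After localizing, we may assume that the rings are local and that $\p$, $\q$, and $\q'$ are their maximal ideals. Put $G=\rhom_S(T,Z)\in\D(T)$ and $T'=S'/\p S'$, and note that $T'\simeq S'\lotimes_ST$. There are morphisms
\begin{gather*}
\rhom_T(K,T)\lotimes_TG\longrightarrow\rhom_T(K,G)\simeq\rhom_S(K,Z),\\
T'\lotimes_TG\longrightarrow\rhom_{S'}(T',S'\lotimes_SZ),
\end{gather*}
natural in $Z$. The first is tensor-evaluation. The second is adjoint to the map $S'\lotimes_SG\to S'\lotimes_SZ$ induced by the counit $G\to Z$.

For $Z=S\otimes_RX$, flat base change gives $G\simeq T\otimes_k\rhom_R(k,X)$ in $\D(T)$, and likewise over $S'$. So the second morphism is an isomorphism for this $Z$. Moreover, $G$ is then a direct sum of shifted free $T$-modules, in cohomological degrees that are bounded below. Since $K$ has a resolution by finite free $T$-modules, the first morphism is also an isomorphism.

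Both morphisms are therefore isomorphisms for all $Z\in\thick_S(S\otimes_RX)$. The first gives (a), because $\rhom_T(K,T)$ is represented by a complex of $K$-vector spaces. Applying $\kappa(\q')\lotimes_{T'}-$ to the second gives (b).
\end{proof}

\end{document}
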